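\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\kk}{{\mathsf{k}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}

\newcommand{\CA}{{\mathcal{A}}}
\newcommand{\CE}{{\mathcal{E}}}
\newcommand{\CF}{{\mathcal{F}}}
\newcommand{\CG}{{\mathcal{G}}}
\newcommand{\CH}{{\mathcal{H}}}
\newcommand{\CK}{{\mathcal{K}}}
\newcommand{\CO}{{\mathcal{O}}}
\newcommand{\CQ}{{\mathcal{Q}}}
\newcommand{\CS}{{\mathcal{S}}}
\newcommand{\CT}{{\mathcal{T}}}
\newcommand{\CU}{{\mathcal{U}}}
\newcommand{\CW}{{\mathcal{W}}}
\newcommand{\CZ}{{\mathcal{Z}}}

\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\fg}{\mathfrak{g}}

\newcommand{\Hom}{\mathop{\mathsf{Hom}}\nolimits}
\newcommand{\Ext}{\mathop{\mathsf{Ext}}\nolimits}
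\newcommand{\Cone}{\mathop{\mathsf{Cone}}\nolimits}
\newcommand{\Fib}{\mathop{\mathsf{Fib}}\nolimits}

\newcommand{\Gr}{{\mathsf{Gr}}}
\newcommand{\LGr}{{\mathsf{LGr}}}
\newcommand{\IFl}{{\mathsf{IFl}}}
\newcommand{\GL}{{\mathsf{GL}}}
\newcommand{\SL}{{\mathsf{SL}}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Syzygy theorems on rational homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every coherent sheaf on a rational homogeneous variety of dimension $d$ has a resolution of length at most $d+1$ by direct sums of irreducible equivariant bundles. This follows from a sharp syzygy theorem valid on all smooth projective varieties. For a large class of homogeneous varieties we lower the bound to the optimal value $d$. In particular, Hilbert's syzygy theorem, with sums of line bundles, holds on every complete flag variety, except possibly the one of type $G_2$.
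\end{abstract}

\maketitle

\section{Introduction}

To compute with a coherent sheaf, one usually replaces it by a complex whose terms are already understood. On projective space this is the content of Hilbert's syzygy theorem: every coherent sheaf $\CF$ on $\PP^d$ fits into an exact sequence
\begin{equation}\label{eq:hilbert}
0\to C_d\to \cdots\to C_1\to C_0\to \CF\to 0
\end{equation}
in which each $C_i$ is a direct sum of line bundles. The sheaf is then described by $d$ matrices of polynomials. The number $d$ cannot be lowered, as the structure sheaf of a point shows.

A sequence such as~\eqref{eq:hilbert} may be compared to the expansion of a vector in terms of a spanning set. It does give such an expansion, $[\CF]=\sum(-1)^i[C_i]$, in the Grothendieck group. Suppose now that we are given a variety and a supply of vector bundles on it. We can ask whether an expansion of $[\CF]$ in terms of these bundles guarantees that $\CF$ has a resolution by their direct sums, and how long such a resolution must be. The second question has no counterpart in linear algebra. Nor does smoothness answer it: if one resolves $\CF$ step by step, then the kernel becomes locally free after $d$ steps, but there is no reason for it ever to split.

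On a rational homogeneous variety $\bfG/\bfP$ the natural supply consists of the irreducible equivariant bundles, since their cohomology and the morphisms between them are given by the Borel--Bott--Weil theorem. On a complete flag variety these are just the line bundles. Building on Beilinson's resolution of the diagonal~\cite{Beilinson}, Kapranov~\cite{Kapranov} treated Grassmannians. For a coherent sheaf $\CF$ on $\Gr(k,V)$ and $m\gg0$, his method gives a resolution of $\CF(m)$ with terms
\begin{equation}\label{eq:kapranov}
C_i=\bigoplus_{|\lambda|=i}H^0\bigl(\Gr(k,V),\Sigma^{\lambda^T}\CQ^*\otimes\CF(m)\bigr)\otimes\Sigma^\lambda\CU,
\end{equation}
where $\CU$ and $\CQ$ are the tautological subbundle and quotient bundle, and $\Sigma^\lambda$ is a Schur functor. Its length is at most the dimension, and it involves a finite list of irreducible bundles which does not depend on $\CF$. Kapranov also dealt with quadrics and flag varieties of type~$A$.

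The bundles $\Sigma^\lambda\CU$ in~\eqref{eq:kapranov} form a full exceptional collection, and later work has concentrated on this feature. Kuznetsov and Polishchuk~\cite{KP} built exceptional collections on isotropic Grassmannians. Their fullness was proved by Fonarev~\cite{Fonarev22} in the Lagrangian case and by Guseva and Novikov~\cite{GN} for all symplectic Grassmannians. Samokhin and van der Kallen~\cite{SvdK} then obtained full exceptional collections on every $\bfG/\bfP$. However, these constructions give up irreducibility, and the objects of~\cite{SvdK} are a priori complexes. On a large Lagrangian Grassmannian there are simply too few irreducible exceptional bundles; see~\cite{Fonarev23}, where certain irreducible bundles are resolved by exceptional ones. Our starting point was the opposite problem of resolving arbitrary sheaves by irreducible bundles. B\"ohning~\cite{Bohning} found finite sets of Schur functors which generate the derived categories of symplectic Grassmannians, but generation alone does not bound the length of a resolution.

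Our first result answers both of the questions above, for any variety and any supply of bundles which is stable under twists.

\begin{theo}[Theorem~\ref{thm:general}]\label{thm:intro-general}
Let $X$ be a smooth projective variety of dimension $d$ over a field, and let $\CO(1)$ be an ample line bundle. Let $\CS$ be a nonempty set of nonzero vector bundles which is stable under tensoring by $\CO(\pm1)$. A coherent sheaf $\CF$ has a finite resolution by direct sums of bundles from $\CS$ if and only if $[\CF]\in K_0(X)$ is an integral combination of classes of bundles from $\CS$. In that case it has such a resolution of length at most $d+1$.
\end{theo}

The bound $d+1$ is attained in every dimension $d\geq1$; see Example~\ref{ex:quadric}. For homogeneous varieties, which we consider over an algebraically closed field of characteristic zero, we deduce that Kapranov's resolutions have analogues in all Dynkin types at the cost of one extra term.

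\begin{theo}[Theorem~\ref{thm:homogeneous}]\label{thm:intro-homogeneous}
Let $X=\bfG/\bfP$ have dimension $d$. Every coherent sheaf on $X$ has a resolution of length at most $d+1$ by direct sums of irreducible equivariant bundles. Moreover, there is a finite set $\Theta$ of such bundles with the following property: for every coherent $\CF$ and all $m\gg0$, the sheaf $\CF(m)$ has a resolution of length at most $d+1$ by direct sums of bundles from~$\Theta$.
\end{theo}

It remains to ask when the extra term can be removed. For line bundles on smooth projective toric varieties, the bound $d$ was proposed by Berkesch, Erman and Smith~\cite[Question~6.5]{BES} and proved by Hanlon, Hicks and Lazarev~\cite{HHL}; another proof is due to Brown and Erman~\cite{BE}. The Cox ring of a toric variety is a polynomial ring, whereas that of a flag variety is usually singular. Nevertheless, the same bound holds. We call a projection $\bfG/\bfP\to\bfG/\bfP'$ a \emph{Grassmann fibration} if its fiber is a product of Grassmannians of type $A$ factors of the Levi subgroup of $\bfP'$.

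\begin{theo}[Theorem~\ref{thm:optimal} and Corollary~\ref{cor:flags}]\label{thm:intro-optimal}
Assume that $X=\bfG/\bfP$ admits a Grassmann fibration of relative dimension at least two. Then every coherent sheaf on $X$ has a resolution of length at most $\dim X$ by direct sums of irreducible equivariant bundles.

If $\bfG$ is not simple of type $G_2$, then every coherent sheaf on the complete flag variety $\bfG/\bfB$ has a resolution of length at most $\dim\bfG/\bfB$ by direct sums of line bundles.
\end{theo}

Complete flag varieties of types $A$ and $C$ are towers of projective bundles, so the interest of the second statement lies in types $B$, $D$, $E$ and $F$.

The proof of Theorem~\ref{thm:intro-general} begins with Thomason's classification of dense subcategories~\cite{Thomason}, which provides some complex of the right kind. We then trade its extreme terms for Koszul complexes pointing inwards. This device is in the spirit of Wall's trading of cells~\cite{Wall}, and of the way Roberts and Srinivas~\cite{RS} use Koszul complexes to turn perfect complexes into modules of finite projective dimension. For Theorem~\ref{thm:intro-optimal} we resolve a sheaf along the fibers and apply a version of Theorem~\ref{thm:intro-general} for complexes on the base, where the extra term is absorbed. The difficulty is that the bundles which we may use on the base do not span its Grothendieck group. We overcome it by adding short acyclic complexes to the relative resolution.

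Let us state the limits of these results. The resolutions are neither canonical nor equivariant. They do not produce exceptional collections, and so they do not settle the conjecture~\cite[Conjecture~1.1]{KP} that every $\bfG/\bfP$ has a full exceptional collection of vector bundles. We also do not know whether the bound $d$ holds for all $\bfG/\bfP$. For instance, for general Lagrangian Grassmannians and for the complete flag variety of type $G_2$ we only obtain $d+1$.

Section~\ref{sec:prelim} fixes notation and contains the preparatory material on complexes of split bundles and on Grassmann fibrations. The three theorems are proved in Section~\ref{sec:main}, in the order in which they were stated.

\section{Preliminaries}\label{sec:prelim}

The base field $\kk$ is arbitrary in Sections~\ref{ssec:split} and~\ref{ssec:general}. Elsewhere it is algebraically closed of characteristic zero.

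\subsection{Complexes of split bundles}\label{ssec:split}

Let $X$ be a smooth projective variety of dimension $d$ with an ample line bundle $\CO(1)$. We write $D^b(X)$ for its bounded derived category of coherent sheaves. Recall that $\Ext^i$ between coherent sheaves on $X$ vanishes for $i>d$.

\subsubsection{Conventions}
All complexes are graded homologically, so the differential lowers the degree and $C[1]_i=C_{i-1}$. The homology sheaves are denoted by $\CH_i(C)$. A complex \emph{lies in} $[a,b]$ if its terms vanish in all other degrees. For a chain map $f\colon A\to B$ we put $\Fib(f)=\Cone(f)[-1]$. Thus
\begin{equation*}
\Cone(f)_i=A_{i-1}\oplus B_i,\qquad \Fib(f)_i=A_i\oplus B_{i+1},
\end{equation*}
and the projection $\Fib(f)\to A$ is a chain map. The distinction between chain maps and morphisms in $D^b(X)$ is important for us, and a \emph{quasi-isomorphism} is always a chain map.

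\begin{definition}
Let $\CS$ be a set of vector bundles. A bundle is \emph{$\CS$-split} if it is isomorphic to a finite direct sum of bundles from $\CS$. An \emph{$\CS$-complex} is a bounded complex of $\CS$-split bundles. We denote by $K_\CS\subseteq K_0(X)$ the subgroup generated by the classes of the bundles from $\CS$. We say that $\CS$ is \emph{twist-stable} if it is nonempty, consists of nonzero bundles, and is preserved up to isomorphism by tensoring with $\CO(\pm1)$.
\end{definition}

\begin{example}
The set of all line bundles is twist-stable, and so is $\{\CO(n)\mid n\in\ZZ\}$.
\end{example}

\subsubsection{Koszul complexes}
Fix $t>0$ and sections $f_0,\ldots,f_d\in H^0(X,\CO(t))$ without common zeros. They exist by graded prime avoidance. For $N\geq1$ the Koszul complex of $f_0^N,\ldots,f_d^N$ is exact. Splitting off its first term, we obtain a quasi-isomorphism $\eta\colon\CO\to\CK^N$, where $\CK^N$ lies in $[-d,0]$ and
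\begin{equation*}
\CK^N_{-j}=\bigoplus_{0\leq i_0<\cdots<i_j\leq d}\CO\bigl((j+1)tN\bigr).
\end{equation*}
The dual complex $(\CK^N)^*$ lies in $[0,d]$, and $\eta^*\colon(\CK^N)^*\to\CO$ is a quasi-isomorphism as well. If $\CS$ is twist-stable, then tensoring by either complex preserves $\CS$-complexes.

Multiplication by $f_{i_0}\cdots f_{i_j}$ on each summand defines chain maps $\CK^N\to\CK^{N+1}$ compatible with~$\eta$. The colimit $\CK^\infty$ is the \v{C}ech resolution of $\CO$ for the cover by the affine open sets $\{f_i\neq0\}$. This has the following consequence, the first part of which is standard.

\begin{lemma}\label{lm:lift}
Let $C$ be a bounded complex of vector bundles, let $D$ be a bounded complex of coherent sheaves, and let $\phi\colon C\to D$ be a morphism in $D^b(X)$.
\begin{enumerate}
\item For $N\gg0$ there are chain maps $C\to D\otimes\CK^N$ and $C\otimes(\CK^N)^*\to D$ which represent $(\mathrm{id}\otimes\eta)\circ\phi$ and $\phi\circ(\mathrm{id}\otimes\eta^*)$, respectively.
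\item Fix a finite set $\Theta$ of vector bundles and an integer $b\geq 0$. Then a single $N$ works for all $\Theta$-complexes $C$ lying in $[0,b]$, all shifts $D$ of $\Theta$-split bundles, and all $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $\Hom_\bullet(C,D\otimes\CK^\infty)$ is the \v{C}ech complex of $C^*\otimes D$, so its homology in degree zero is $\Hom_{D^b(X)}(C,D)$. It is the colimit of the complexes
\begin{equation*}
\Hom_\bullet(C,D\otimes\CK^N)\simeq\Hom_\bullet(C\otimes(\CK^N)^*,D).
\end{equation*}
This proves (1).

For (2), put
\begin{equation*}
W^N(C,D)=\Cone\bigl(\Hom_\bullet(C,D\otimes\CK^N)\to\Hom_\bullet(C,D\otimes\CK^\infty)\bigr).
\end{equation*}
A given $N$ works for $\phi$ if the image of $\phi$ in $H_0(W^N(C,D))$ is zero. For $T,T'\in\Theta$ the homology of $W^N(T,T')$ is finite-dimensional, and its colimit over $N$ vanishes. Hence there are $N_0<N_1<\cdots<N_{b+1}$ such that all the maps $W^{N_j}(T,T')\to W^{N_{j+1}}(T,T')$ are zero on homology.

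The stupid filtration of $C$ induces a filtration of $W^N(C,D)$ with $b+1$ graded pieces, each a direct sum of shifts of the complexes $W^N(T,T')$. If a homology class comes from some step of this filtration for $N=N_j$, then its image for $N=N_{j+1}$ comes from the next smaller step. Therefore $W^{N_0}(C,D)\to W^{N_{b+1}}(C,D)$ is zero on homology. The image of $\phi$ in the target comes from the source, so $N=N_{b+1}$ works.
\end{proof}

\subsubsection{Dense subcategories}
A strictly full triangulated subcategory $\CT'$ of an essentially small triangulated category $\CT$ is \emph{dense} if every object of $\CT$ is a direct summand of an object of $\CT'$.

\begin{theorem}[{\cite[Theorem~2.1]{Thomason}}]\label{thm:thomason}
If $\CT'\subseteq\CT$ is dense, then an object of $\CT$ belongs to $\CT'$ if and only if its class belongs to the image of $K_0(\CT')\to K_0(\CT)$.
\end{theorem}

\begin{corollary}\label{cor:thomason}
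Let $\CS$ be twist-stable. An object $D\in D^b(X)$ is isomorphic to an $\CS$-complex if and only if $[D]\in K_\CS$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lm:lift}(1), the objects isomorphic to $\CS$-complexes are closed under cones. They thus form a triangulated subcategory, and we have to show that it is dense.

Take $T\in\CS$. For a coherent sheaf $\CF$ and $n\gg0$ the sheaf $T^*\otimes\CF(n)$ is globally generated, so $\CF$ is a quotient of a sum of copies of $T(-n)$. It follows that every $D\in D^b(X)$ has a possibly infinite left resolution $C$ by $\CS$-split bundles. For $b\gg0$ its stupid truncation fits into a triangle
\begin{equation*}
C_{\leq b}\to D\to \CG[b+1]\to C_{\leq b}[1],
\end{equation*}
where $\CG$ is a coherent sheaf. For large $b$ the middle arrow is zero, since $\Ext^{>d}$ vanishes. Then $D$ is a direct summand of $C_{\leq b}$.
\end{proof}

\subsection{Rational homogeneous varieties}\label{ssec:homogeneous}

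Let $\bfG$ be a simply connected semisimple group with Lie algebra $\fg$. We fix a Borel subgroup $\bfB$ and a maximal torus in it; parabolic and Levi subgroups are the standard ones. Let $X=\bfG/\bfP$, and let $\bfL$ be the Levi subgroup of $\bfP$.

\subsubsection{Equivariant bundles}
Equivariant bundles on $X$ correspond to representations of $\bfP$. Those on which the unipotent radical acts trivially, that is, the representations of $\bfL$, correspond to direct sums of irreducible bundles. We call such bundles \emph{completely reducible}, and denote a representation of $\bfL$ and its bundle by the same letter. All line bundles are equivariant, so the irreducible bundles form a twist-stable set.

\begin{theorem}[{\cite{Steinberg,Panin}}]\label{thm:k0}
The group $K_0(\bfG/\bfP)$ is generated by the classes of equivariant bundles, and hence by the classes of irreducible ones.
\end{theorem}

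\subsubsection{Grassmann fibrations}\label{sssec:fibrations}
Let $\bfP\subset\bfP'$ be a larger parabolic subgroup with Levi subgroup~$\bfL'$. Consider the projection $\pi\colon X\to Y=\bfG/\bfP'$. Its fiber $X_0=\bfP'/\bfP$ is a product of flag varieties of those simple factors of $\bfL'$ which act on it nontrivially.

\begin{definition}
We call $\pi$ a \emph{Grassmann fibration} if these factors are of the form $\SL_{n_1},\ldots,\SL_{n_s}$, and the corresponding flag varieties are Grassmannians $\Gr(k_i,n_i)$.
\end{definition}

Assume that this is the case, and put
\begin{equation*}
c=\dim X_0=\sum_i k_i(n_i-k_i),\qquad e=\dim Y,\qquad \bfH=\prod_i\SL_{n_i}\subset\bfL'.
\end{equation*}
Since $\bfG$ is simply connected, the standard representation of $\SL_{n_i}$ extends to a representation $E_i$ of $\bfL'$. Passing to the dual if necessary, we assume that $k_i\leq n_i-k_i$. Then $X$ is the fiber product over $Y$ of the Grassmann bundles $\Gr_Y(k_i,E_i)$. It carries tautological sequences
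\begin{equation*}
0\to\CU_i\to\pi^*E_i\to\CQ_i\to0,
\end{equation*}
in which $\CU_i$ and $\CQ_i$ are irreducible.

The subgroup $\bfM=\bfL\cap\bfH=\prod_i\mathsf{S}(\GL_{k_i}\times\GL_{n_i-k_i})$ is normal in $\bfL$, and $\bfL/\bfM\simeq\bfL'/\bfH$. Let $\CS_Y$ be the set of bundles on $Y$ given by the irreducible representations of $\bfL'/\bfH$. It is twist-stable and contains all line bundles.

Let $I$ be the set of isomorphism classes of irreducible representations of $\bfM$. Each $a\in I$ extends to a representation of $\bfL$ of the form $\bigotimes_i\Sigma^{\lambda_i}\CU_i\otimes\Sigma^{\mu_i}\CQ_i$. We choose such an extension and denote it by $\CE_a$. Every representation $W$ of $\bfL$ decomposes as
\begin{equation}\label{eq:isotypic}
W\simeq\bigoplus_{a\in I}\Hom_\bfM(\CE_a,W)\otimes\CE_a.
\end{equation}
Thus the completely reducible bundles on $X$ are exactly the finite direct sums of the bundles $\pi^*T\otimes\CE_a$ with $T\in\CS_Y$ and $a\in I$.

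\subsubsection{Relative morphisms}
For $a\in I$ consider the underived functors
\begin{equation*}
\Phi_a(\CG)=\pi^*\CG\otimes\CE_a\quad\text{and}\quad\Psi_a(\CF)=\pi_*(\CE_a^*\otimes\CF)
\end{equation*}
between coherent sheaves on $Y$ and on $X$. The first is exact and is left adjoint to the second. We apply both to complexes termwise. Put $\CA_{ab}=\Psi_a(\CE_b)$.

\begin{lemma}\label{lm:directed}
The sheaves $\CA_{ab}$ are locally free, and $\Psi_a\Phi_b(\CG)\simeq\CG\otimes\CA_{ab}$ naturally in the coherent sheaf $\CG$. One has $\CA_{aa}=\CO_Y$. There is a function $\deg\colon I\to\QQ$ such that $\CA_{ab}=0$ whenever $a\neq b$ and $\deg a\geq\deg b$.
\end{lemma}

\begin{proof}
All the sheaves $R^j\pi_*(\CE_a^*\otimes\CE_b)$ are equivariant, hence locally free. Since $\pi$ is flat, the derived projection formula gives the first assertion, and base change identifies the fiber of $\CA_{ab}$ with $H^0(X_0,\CE_a^*\otimes\CE_b)$.

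Let $\deg a$ be the slope of $\CE_a|_{X_0}$ with respect to some polarization. The slope of an irreducible $\bfH$-equivariant bundle on $X_0$ depends linearly on the character by which the connected center of $\bfM$ acts. So all the irreducible summands of $(\CE_a^*\otimes\CE_b)|_{X_0}$ have slope $\deg b-\deg a$. By the Borel--Weil theorem, such a summand has sections only if it corresponds to a dominant weight of $\bfH$. In that case it is either $\CO_{X_0}$ or has positive slope. By Schur's lemma, the trivial representation of $\bfM$ occurs in $\CE_a^*\otimes\CE_b$ only if $a=b$, and then exactly once.
\end{proof}

\subsubsection{Adapted complexes}
We will use complexes which are split along the fibers of $\pi$ but arbitrary along the base. Denote by $R(-)$ the representation ring of a group, and consider the commutative ring
\begin{equation*}
\mathsf{R}=K_0(Y)\otimes_{R(\bfL/\bfM)}R(\bfL).
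\end{equation*}
By~\eqref{eq:isotypic}, it is a free $K_0(Y)$-module with basis $1\otimes\CE_a$, $a\in I$. Let $\mathsf{R}_0\subseteq\mathsf{R}$ be the image of $R(\bfL)$. It consists of the elements all of whose coordinates belong to $K_{\CS_Y}$.

\begin{definition}
An \emph{adapted sheaf} is a sheaf on $X$ together with a finite decomposition $\bigoplus_a\Phi_a(\CG_a)$, where the $\CG_a$ are coherent sheaves on $Y$. Its \emph{formal class} is $\sum_a[\CG_a]\otimes\CE_a\in\mathsf{R}$. An \emph{adapted complex} $A$ is a bounded complex of adapted sheaves with arbitrary differentials. Its formal class $\langle A\rangle$ is the alternating sum of the formal classes of its terms.
\end{definition}

If $\CG$ is a coherent sheaf on $Y$ and $W$ is a representation of $\bfL$, then $\pi^*\CG\otimes W$ is adapted by~\eqref{eq:isotypic}, with formal class $[\CG]\otimes W$. In particular, tensor products and duals of adapted vector bundles are adapted. These operations correspond to the product and to the natural involution of $\mathsf{R}$.

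The next lemma is the relative form of Kapranov's resolution~\eqref{eq:kapranov}.

\begin{lemma}\label{lm:relative}
Let $\CF$ be a coherent sheaf on $X$. For $m\gg0$ the sheaf $\CF(m)$ has a resolution by an adapted complex lying in $[0,c]$.
\end{lemma}

\begin{proof}
Let $p,q\colon X\times_YX\to X$ be the projections. The diagonal is the zero scheme of a regular section of the rank $c$ bundle $\bigoplus_ip^*\CU_i^*\otimes q^*\CQ_i$. By the Cauchy formula, the terms of its Koszul resolution are direct sums of bundles $p^*W\otimes q^*W'$ with $W$ and $W'$ completely reducible. These terms and $\CO_\Delta$ are flat with respect to $q$, so the resolution stays exact after tensoring by $q^*\CF(m)$. By flat base change,
\begin{equation*}
R^jp_*\bigl(p^*W\otimes q^*(W'\otimes\CF(m))\bigr)\simeq W\otimes\pi^*R^j\pi_*(W'\otimes\CF(m)).
\end{equation*}
This vanishes for $j>0$ and $m\gg0$. Applying $p_*$ gives the required resolution.
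\end{proof}

Let $\varepsilon\colon\mathsf{R}\to K_0(X)$ be the ring homomorphism which sends $y\otimes W$ to $\pi^*y\cdot[W]$. For a representation $W$ of $\bfL'$ put
\begin{equation*}
\delta(W)=1\otimes W-W\otimes1\in\mathsf{R}.
\end{equation*}
Here $W$ is regarded as a representation of $\bfL$ in the first term and as a bundle on $Y$ in the second. The function $\delta$ is additive, vanishes on representations of $\bfL'/\bfH$, and satisfies
\begin{equation}\label{eq:leibniz}
\delta(W\otimes W')=\delta(W)\cdot(1\otimes W')+(W\otimes1)\cdot\delta(W').
\end{equation}

\begin{lemma}\label{lm:kernel}
One has $\mathsf{R}=\mathsf{R}_0+\ker\varepsilon$. The ideal $\ker\varepsilon$ is generated by the elements $\delta(S^jE_i)$, where $1\leq i\leq s$ and $j\geq1$. If $n_i\leq3$ for all $i$, then it is also generated by the elements $\delta(E_i)$ and~$\delta(E_i^*)$.
\end{lemma}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:k0}. Put $\Gamma=\prod_i\GL_{n_i}$ and $\Gamma'=\prod_i(\GL_{k_i}\times\GL_{n_i-k_i})$. The formula for the Grothendieck ring of a Grassmann bundle~\cite[Expos\'e~VI]{SGA6} says that the tautological bundles induce an isomorphism
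\begin{equation*}
K_0(Y)\otimes_{R(\Gamma)}R(\Gamma')\simeq K_0(X).
\end{equation*}
Hence the kernel of $K_0(Y)\otimes_\ZZ R(\Gamma')\to K_0(X)$ is generated by the elements $1\otimes W-W\otimes1$, where $W$ runs over any set of generators of the ring $R(\Gamma)$. The map $K_0(Y)\otimes_\ZZ R(\Gamma')\to\mathsf{R}$ is surjective by our choice of the $\CE_a$. So $\ker\varepsilon$ is generated by the corresponding elements $\delta(W)$.

As generators of $R(\Gamma)$ we can take the $S^jE_i$ and $(\det E_i)^{\pm1}$. If all $n_i\leq3$, we can instead take $E_i$, $E_i^*$ and $(\det E_i)^{\pm1}$. Finally, $\delta$ vanishes on the powers of $\det E_i$, as $\bfH$ acts on them trivially.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{A syzygy theorem for projective varieties}\label{ssec:general}

Let $X$ be a smooth projective variety of dimension $d$, and let $\CS$ be a twist-stable set of bundles on it. We prove Theorem~\ref{thm:intro-general} for complexes, since this is the form in which it is needed later.

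\begin{theorem}\label{thm:general}
Let $D$ be a bounded complex of coherent sheaves such that $[D]\in K_\CS$ and $\CH_i(D)=0$ for $i\notin[0,c]$. Then there is a quasi-isomorphism $C\to D$, where $C$ is an $\CS$-complex lying in $[0,\,d+\max(c,1)]$.

In particular, a coherent sheaf $\CF$ has a finite resolution by $\CS$-split bundles if and only if $[\CF]\in K_\CS$, and then it has one of length at most $d+1$.
\end{theorem}

Corollary~\ref{cor:thomason} gives an $\CS$-complex isomorphic to $D$, with no control of its degrees. The following two lemmas shorten it from either end.

\begin{lemma}\label{lm:bottom}
Let $C$ be an $\CS$-complex with $\CH_i(C)=0$ for $i<0$. Then $C$ is isomorphic in $D^b(X)$ to an $\CS$-complex with no terms in negative degrees.
\end{lemma}

\begin{proof}
Assume that the lowest term of $C$ is in degree $a<0$. It suffices to find an isomorphic $\CS$-complex whose terms are in degrees at least $a+1$.

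The lowest term of $C\otimes(\CK^N)^*$ is $C_a(-tN)^{\oplus(d+1)}$, again in degree $a$. For $j\geq0$ we have $j-a>0$, so by Serre vanishing
\begin{equation*}
\Ext^{j-a}\bigl(C_a(-tN),\CH_j(C)\bigr)=0\quad\text{for } N\gg0.
\end{equation*}
After replacing $C$ by $C\otimes(\CK^N)^*$, we may therefore assume that $\Hom_{D^b(X)}(C_a[a],C)=0$. Then the first arrow of the triangle
\begin{equation*}
C_a[a]\to C\to C_{>a}\to C_a[a+1]
\end{equation*}
is zero. Hence the last arrow has a right inverse $\sigma$, and the cone of $\sigma$ is isomorphic to $C$. By Lemma~\ref{lm:lift}, the morphism $\sigma$ is represented by a chain map
\begin{equation*}
C_a\otimes(\CK^M)^*[a+1]\to C_{>a}
\end{equation*}
for some $M$. Both sides are $\CS$-complexes with terms in degrees at least $a+1$, and so is the cone.
\end{proof}

\begin{lemma}\label{lm:top}
Let $C$ be an $\CS$-complex lying in $[0,b]$, with $\CH_i(C)=0$ for $i>c$. Assume that $b>d+c$ and $b\geq d+2$. Then there is a quasi-isomorphism $C'\to C$, where $C'$ is an $\CS$-complex lying in $[0,b-1]$.
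\end{lemma}

\begin{proof}
Consider the triangle
\begin{equation*}
C_b[b-1]\xrightarrow{u}C_{<b}\xrightarrow{v}C\to C_b[b],
\end{equation*}
in which $v$ is the inclusion of a subcomplex. For $j\leq c$ we have $b-j>d$, and so $\Ext^{b-j}(\CH_j(C),C_b)=0$. Thus the last arrow is zero. Hence $u$ has a left inverse $\rho$, and
\begin{equation}\label{eq:splitting}
(v,\rho)\colon C_{<b}\to C\oplus C_b[b-1]
\end{equation}
is an isomorphism in $D^b(X)$. By Lemma~\ref{lm:lift}, the morphism $\rho$ is represented by a chain map
\begin{equation}\label{eq:rho}
\tilde\rho\colon C_{<b}\to C_b\otimes\CK^N[b-1].
\end{equation}
Put $C'=\Fib(\tilde\rho)$. Since~\eqref{eq:splitting} is an isomorphism, the composition $C'\to C_{<b}\to C$ is a quasi-isomorphism. The terms of $C'$ are sums of terms of $C_{<b}$ and of $C_b\otimes\CK^N[b-2]$. The latter complex lies in $[b-2-d,\,b-2]$, and $b-2-d\geq0$.
\end{proof}

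\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Corollary~\ref{cor:thomason} and Lemma~\ref{lm:bottom}, the complex $D$ is isomorphic in $D^b(X)$ to an $\CS$-complex $C$ with no terms in negative degrees. By Lemma~\ref{lm:lift}, this isomorphism is represented by a quasi-isomorphism $C\otimes(\CK^N)^*\to D$. Its source is an $\CS$-complex lying in $[0,b]$ for some $b$. We now apply Lemma~\ref{lm:top} as long as $b>d+\max(c,1)$. The second assertion is the case $c=0$, since the condition $[\CF]\in K_\CS$ is clearly necessary.
\end{proof}

\begin{corollary}\label{cor:line}
If $K_0(X)$ is generated by line bundles, then every coherent sheaf on $X$ has a resolution of length at most $d+1$ by direct sums of line bundles.
\end{corollary}

The hypothesis holds whenever the integral Chow ring of $X$ is generated by divisors.

\subsection{Resolutions by irreducible equivariant bundles}

We return to homogeneous varieties and prove Theorem~\ref{thm:intro-homogeneous}.

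\begin{theorem}\label{thm:homogeneous}
Let $X=\bfG/\bfP$ have dimension $d$, and let $\CO(1)$ be ample. There is a finite set $\Theta$ of irreducible equivariant bundles such that, for every coherent sheaf $\CF$ and all $m\gg0$, the sheaf $\CF(m)$ has a resolution of length at most $d+1$ by $\Theta$-split bundles. In particular, $\CF$ has a resolution of length at most $d+1$ by completely reducible bundles.
\end{theorem}

\begin{proof}
The variety $X\times X$ is homogeneous under $\bfG\times\bfG$. Its irreducible bundles are the products $T\boxtimes T'$ of irreducible bundles on $X$. By Theorems~\ref{thm:k0} and~\ref{thm:general}, the sheaf $\CO_\Delta$ has a resolution of length at most $2d+1$ by direct sums of such products. Fix one, and let $\Theta_{2d+1}$ be the finite set of the bundles $T$ which occur as first factors.

As in Lemma~\ref{lm:relative}, tensor this resolution by the pullback of $\CF(m)$ from the second factor and push it forward to the first. For $m\gg0$ we get a resolution of $\CF(m)$ whose terms are sums of the bundles $T\otimes H^0(X,T'\otimes\CF(m))$. It is a $\Theta_{2d+1}$-complex lying in $[0,2d+1]$.

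Suppose that $b\geq d+2$ and that we have found a finite set $\Theta_b$, independent of $\CF$ and $m$, such that $\CF(m)$ is resolved by a $\Theta_b$-complex lying in $[0,b]$. Apply Lemma~\ref{lm:top}. By Lemma~\ref{lm:lift}(2), the integer $N$ in~\eqref{eq:rho} can be chosen to depend only on $\Theta_b$ and $b$. We obtain a resolution lying in $[0,b-1]$ which is a complex of split bundles for the finite set
\begin{equation*}
\Theta_{b-1}=\{T(jtN)\mid T\in\Theta_b,\ 0\leq j\leq d+1\}.
\end{equation*}
By descending induction, $\Theta=\Theta_{d+1}$ has the required property. The last assertion follows by twisting back.
\end{proof}

\subsection{Resolutions of optimal length}

We keep the notation of Section~\ref{sssec:fibrations}.

\begin{theorem}\label{thm:optimal}
Let $\pi\colon X\to Y$ be a Grassmann fibration of relative dimension $c$. Assume that $c\geq2$, or that $c=1$ and $K_0(Y)$ is generated by line bundles. Then every coherent sheaf on $X$ has a resolution of length at most $\dim X$ by completely reducible bundles.
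\end{theorem}

The proof has two steps. First we show that an adapted complex can be replaced by a complex of completely reducible bundles of the right length, provided that its formal class is in $\mathsf{R}_0$. Then we show that this condition can always be arranged.

\subsubsection{Resolving along the base}
For $c\geq1$ the bound in Theorem~\ref{thm:general} is the dimension plus $c$, with no extra term. This is what makes the following statement possible.

\begin{proposition}\label{prop:glue}
Assume that $c\geq1$. Let $A$ be an adapted complex lying in $[0,c]$ with $\langle A\rangle\in\mathsf{R}_0$. Then there is a quasi-isomorphism $C\to A$, where $C$ is a complex of completely reducible bundles lying in $[0,e+c]$.
\end{proposition}

\begin{proof}
Let $a_1,\ldots,a_l\in I$ be the indices which occur in $A$, ordered so that $\deg a_1\geq\cdots\geq\deg a_l$. Let $A^r$ be the sum of the summands with indices $a_1,\ldots,a_r$. By Lemma~\ref{lm:directed},
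\begin{equation*}
\Hom_X(\Phi_a(\CG),\Phi_b(\CG'))\simeq\Hom_Y(\CG,\CG'\otimes\CA_{ab}).
\end{equation*}
This is $\Hom_Y(\CG,\CG')$ for $a=b$, and it vanishes if $a\neq b$ and $\deg a\geq\deg b$. Hence $A^r$ is a subcomplex of $A$, and $A^r/A^{r-1}=\Phi_{a_r}(D^r)$ for a complex $D^r$ on $Y$ lying in $[0,c]$. The class $[D^r]$ is a coordinate of $\langle A\rangle$, so it belongs to $K_{\CS_Y}$.

We construct by induction on $r$ a complex $C^r$ of completely reducible bundles lying in $[0,e+c]$ and a chain map $f^r\colon C^r\to A^r$ such that
\begin{equation}\label{eq:induction}
f^r\ \text{and all}\ \Psi_b(f^r),\ b\in I,\ \text{are quasi-isomorphisms.}
\end{equation}
We start with $C^0=0$. For the inductive step, write $a=a_r$, $D=D^r$ and $f=f^{r-1}$. The complex $A^r$ is the cone of a chain map $\phi\colon\Phi_a(D)[-1]\to A^{r-1}$. Let $\phi'\colon D[-1]\to\Psi_a(A^{r-1})$ be the adjoint chain map, and put
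\begin{equation*}
D'=\Cone\Bigl(D[-1]\oplus\Psi_a(C^{r-1})\xrightarrow{(\phi',\,-\Psi_a(f))}\Psi_a(A^{r-1})\Bigr).
\end{equation*}
Since $\Psi_a(f)$ is a quasi-isomorphism, so is the projection $D'\to D$. Apply Theorem~\ref{thm:general} to $Y$, the set $\CS_Y$ and the complex $D'$. As $c\geq1$, it gives a quasi-isomorphism $B\to D'$, where $B$ is an $\CS_Y$-complex lying in $[0,e+c]$. The three components of this map are a quasi-isomorphism $g\colon B\to D$, a chain map $\psi'\colon B[-1]\to\Psi_a(C^{r-1})$, and a homotopy between $\phi'\circ g[-1]$ and $\Psi_a(f)\circ\psi'$.

By adjunction we get a chain map $\psi\colon\Phi_a(B)[-1]\to C^{r-1}$ and a homotopy between $\phi\circ\Phi_a(g)[-1]$ and $f\circ\psi$. Put $C^r=\Cone(\psi)$. Its terms are $\Phi_a(B_i)\oplus C^{r-1}_i$, so it consists of completely reducible bundles and lies in $[0,e+c]$. The homotopy defines a chain map $f^r$ which makes the diagram
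\begin{equation*}
\begin{array}{ccccccccc}
0&\to&C^{r-1}&\to&C^r&\to&\Phi_a(B)&\to&0\\[2pt]
&&\big\downarrow\rlap{$\scriptstyle f$}&&\big\downarrow\rlap{$\scriptstyle f^r$}&&\big\downarrow\rlap{$\scriptstyle \Phi_a(g)$}\\[4pt]
0&\to&A^{r-1}&\to&A^r&\to&\Phi_a(D)&\to&0
\end{array}
\end{equation*}
commute. The rows are termwise split, so they remain exact after applying $\Psi_b$. The map $\Phi_a(g)$ is a quasi-isomorphism because $\Phi_a$ is exact. So is $\Psi_b\Phi_a(g)=g\otimes\mathrm{id}_{\CA_{ba}}$, because $\CA_{ba}$ is locally free. The five lemma now gives~\eqref{eq:induction}. We finish by taking $C=C^l$.
\end{proof}

\subsubsection{Correcting the formal class}
Let $\CZ\subseteq\mathsf{R}$ be the set of formal classes of acyclic adapted complexes of vector bundles lying in $[0,c]$. It contains zero and is closed under addition. It is also closed under multiplication by the formal class of any adapted vector bundle. It is not obviously closed under change of sign, since a shift may move a complex out of $[0,c]$.

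\begin{lemma}\label{lm:sign}
If $x\in\CZ$ and $-x\in\CZ+\mathsf{R}_0$, then $\mathsf{R}x\subseteq\CZ+\mathsf{R}_0$.
\end{lemma}

\begin{proof}
Every element of $\mathsf{R}$ is a sum of elements $\pm[\CG]\otimes W$, where $\CG$ is a vector bundle on $Y$ and $W$ is a representation of $\bfL$. We already know that $([\CG]\otimes W)\,x\in\CZ$. Choose an exact sequence $0\to\CG'\to T\to\CG\to0$ in which $T$ is a direct sum of line bundles. Then
\begin{equation*}
-([\CG]\otimes W)\,x=([\CG']\otimes W)\,x+([T]\otimes W)(-x).
\end{equation*}
The first summand is in $\CZ$. The second is in $\CZ+\mathsf{R}_0$, since multiplication by $[T]\otimes W$ preserves both $\CZ$ and $\mathsf{R}_0$.
\end{proof}

\begin{proposition}\label{prop:correct}
If $c\geq2$, then $\mathsf{R}=\CZ+\mathsf{R}_0$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lm:kernel} and~\ref{lm:sign}, it suffices to find generators $x$ of the ideal $\ker\varepsilon$ such that $x\in\CZ$ and $-x\in\CZ+\mathsf{R}_0$.

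For $1\leq i\leq s$ and $j\geq1$ consider the exact Koszul complex
\begin{equation}\label{eq:schur}
\cdots\to\Lambda^2\CU_i\otimes\pi^*S^{j-2}E_i\to\CU_i\otimes\pi^*S^{j-1}E_i\to\pi^*S^jE_i\to S^j\CQ_i\to0,
\end{equation}
with $S^j\CQ_i$ in degree zero. It is adapted and lies in $[0,k_i+1]$. Denote its formal class by $x_{ij}$. If $k_i\geq2$, then $c\geq k_i^2\geq k_i+2$. Hence in all cases $k_i+1\leq c$, and the inequality is strict unless $c=2$. In particular, $x_{ij}\in\CZ$.

Let $\sigma_z$ and $\lambda_z$ denote the generating series of symmetric and exterior powers. We view $\CU_i$ and $\CQ_i$ as elements of $R(\bfL)$, and $E_i$ as an element of $K_0(Y)$. Then
\begin{equation*}
\sum_{j\geq1}x_{ij}z^j=\sigma_z(\CQ_i)-\lambda_{-z}(\CU_i)\,\sigma_z(E_i).
\end{equation*}
Multiplying by $\sigma_z(\CU_i)=\lambda_{-z}(\CU_i)^{-1}$, we find that
\begin{equation}\label{eq:positive}
\delta(S^jE_i)=\sum_{l=0}^{j-1}(1\otimes S^l\CU_i)\,x_{i,j-l}\ \in\ \CZ.
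\end{equation}
The elements $x_{ij}$ belong to $\ker\varepsilon$, and they generate it by~\eqref{eq:positive} and Lemma~\ref{lm:kernel}. If $c\geq3$, then the shift of~\eqref{eq:schur} by one still lies in $[0,c]$. So $-x_{ij}\in\CZ$, and we are done.

Assume from now on that $c=2$. Then $X_0$ is $\PP^1\times\PP^1$ or $\PP^2$, and each $\CU_i$ is a line bundle. There is no room for a shift, and we will obtain the opposite sign from the adjoint representation.

If $A$ lies in $[0,2]$, then so does $A^*[2]$, and its formal class is the image of $\langle A\rangle$ under the involution of $\mathsf{R}$. Hence~\eqref{eq:positive} also gives $\delta(S^jE_i^*)\in\CZ$. Call a representation of $\bfL'$ \emph{good} if it is a direct sum of tensor products whose factors are of the form $S^jE_i$ or $S^jE_i^*$, or are representations of $\bfL'/\bfH$. By~\eqref{eq:leibniz}, we have $\delta(W)\in\CZ$ for every good $W$.

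We claim that there is a representation $W_0$ of $\bfL'/\bfH$ such that
\begin{equation}\label{eq:adjoint}
\fg\oplus W_0\simeq W_1\oplus\bigoplus_i(E_i\otimes E_i^*)\quad\text{with $W_1$ good}
\end{equation}
as representations of $\bfL'$. The Lie algebra $\bigoplus_i\mathfrak{sl}(E_i)$ of $\bfH$ is a direct summand of $\fg$, and $\mathfrak{sl}(E_i)\oplus\kk\simeq E_i\otimes E_i^*$. So it is enough to make each of the remaining irreducible summands of $\fg$ good by adding a representation of $\bfL'/\bfH$.

If $\bfH=\SL_2\times\SL_2$, then every irreducible representation of $\bfL'$ has the form $S^pE_1\otimes S^qE_2\otimes T$ with $T$ a representation of $\bfL'/\bfH$, and is already good. Let $\bfH=\SL_3$, and let $\theta$ be its highest root. The component of the Dynkin diagram of $\bfG$ which contains that of $\bfH$ is not of type $G_2$. Hence $\langle\beta,\theta^\vee\rangle\leq2$ for all roots $\beta$ of $\bfG$. The highest weights $p\omega_1+q\omega_2$ of $\bfH$ in $\fg$ thus satisfy $p+q\leq2$. So every irreducible summand of $\fg$ has the form $S^jE_1\otimes T$, $S^jE_1^*\otimes T$ or $\mathfrak{sl}(E_1)\otimes T$. The first two are good, and the third becomes good after adding $T$. This proves the claim.

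Since $\fg$ is a representation of $\bfG$, its class in $K_0(Y)$ is that of a trivial bundle. Therefore
\begin{equation*}
\delta(\fg)=1\otimes\fg-\dim\fg\ \in\ \mathsf{R}_0.
\end{equation*}
On the other hand, by~\eqref{eq:leibniz},
\begin{equation*}
\delta(E_i\otimes E_i^*)=(1\otimes\CU_i^*)\,\delta(E_i)+(1\otimes\CQ_i^*)\,\delta(E_i)+(E_i\otimes1)\,\delta(E_i^*).
\end{equation*}
Together with~\eqref{eq:adjoint}, this shows that for each $i$ one has $\delta(\fg)=(1\otimes\CU_i^*)\,\delta(E_i)+y_i$ with $y_i\in\CZ$. Multiplying by the line bundle $\CU_i$, we get
\begin{equation*}
-\delta(E_i)=(1\otimes\CU_i)\,y_i-(1\otimes\CU_i)\,\delta(\fg)\ \in\ \CZ+\mathsf{R}_0.
\end{equation*}
The involution preserves $\CZ$ and $\mathsf{R}_0$, so $-\delta(E_i^*)\in\CZ+\mathsf{R}_0$ as well. The elements $\delta(E_i)$ and $\delta(E_i^*)$ belong to $\CZ$ and generate $\ker\varepsilon$ by Lemma~\ref{lm:kernel}, which completes the proof.
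\end{proof}

\subsubsection{Resolutions}
It remains to put the two steps together.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Twists preserve completely reducible bundles. So by Lemma~\ref{lm:relative} we may assume that the given sheaf $\CF$ has an adapted resolution $A$ lying in $[0,c]$.

If $c\geq2$, apply Proposition~\ref{prop:correct} to $-\langle A\rangle$. It gives an acyclic adapted complex $Z$ lying in $[0,c]$ such that $\langle A\oplus Z\rangle\in\mathsf{R}_0$. If $K_0(Y)$ is generated by line bundles, then $\mathsf{R}_0=\mathsf{R}$, and we take $Z=0$. In both cases Proposition~\ref{prop:glue} gives a complex of completely reducible bundles which lies in $[0,e+c]$ and is quasi-isomorphic to $A\oplus Z$. It is a resolution of $\CF$, and $e+c=\dim X$.
\end{proof}

\begin{corollary}\label{cor:flags}
If $\bfG$ is not simple of type $G_2$, then every coherent sheaf on $\bfG/\bfB$ has a resolution of length at most $\dim\bfG/\bfB$ by direct sums of line bundles.
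\end{corollary}

\begin{proof}
Suppose that the Dynkin diagram has two distinct vertices which are not joined by an edge. They define a Grassmann fibration with fiber $\PP^1\times\PP^1$, and Theorem~\ref{thm:optimal} applies with $c=2$. Since a Dynkin diagram has no triangles, this leaves the types $A_1$, $A_2$ and $B_2=C_2$. In these cases $\bfG/\bfB$ is a $\PP^1$-bundle over a point, $\PP^2$ and $\PP^3$, respectively, and Theorem~\ref{thm:optimal} applies with $c=1$.
\end{proof}

\begin{remark}
The bounds in Theorem~\ref{thm:optimal} and Corollary~\ref{cor:flags} cannot be improved, because the structure sheaf of a point has no shorter locally free resolution. A complex of sums of line bundles on $\bfG/\bfB$ is the same as a complex of finitely generated free graded modules over the Cox ring $\bigoplus_\lambda H^0(\bfG/\bfB,\CO(\lambda))$. In the terminology of~\cite{BES}, Corollary~\ref{cor:flags} says that every finitely generated graded module over this ring has a virtual resolution of length at most $\dim\bfG/\bfB$.
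\end{remark}

We close with three examples. The first shows that the bound in Theorem~\ref{thm:general} is sharp.

\begin{example}\label{ex:quadric}
Let $X\subset\PP^{d+1}$ be a smooth quadric of dimension $d\geq1$, let $\CS=\{\CO(n)\mid n\in\ZZ\}$, and let $\CF=\CO_x\oplus\CO_x$ for a point $x$. All points of $X$ have the same class in $K_0(X)$, and a general line meets $X$ in two points. The Koszul complex of $d$ linear forms therefore shows that $[\CF]\in K_\CS$. So $\CF$ has a resolution by $\CS$-split bundles of length $d+1$.

Assume that it has one of length $d$. Let $\Lambda$ be the homogeneous coordinate ring of $X$, a Cohen--Macaulay ring of dimension $d+1$. The resolution comes from a complex of free graded $\Lambda$-modules lying in $[0,d]$ whose higher homology has finite length. By the acyclicity lemma~\cite{PS}, this complex is a free resolution of a module $M$. By the Auslander--Buchsbaum formula, $M$ has positive depth, so it embeds in $\bigoplus_nH^0(X,\CF(n))$. Hence $M$ is a nonzero torsion-free graded module over the coordinate ring $\kk[u]$ of the point $x$, and so it is free over $\kk[u]$. It follows that $\kk[u]$, and then also $\kk$, has finite projective dimension over $\Lambda$. This is impossible, since $\Lambda$ is not regular.
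\end{example}

\begin{example}
The acyclic summand $Z$ cannot be omitted from the proof of Theorem~\ref{thm:optimal}. Let $X$ be the complete flag variety of $\SL_4$, viewed as a $(\PP^1\times\PP^1)$-bundle over the quadric $Y=\Gr(2,4)$. The structure sheaf of a point lying over $y\in Y$ has a Koszul resolution on the fiber. This is an adapted complex, and the nonzero coordinates of its formal class are $\pm[\CO_y]$. The group $K_{\CS_Y}$ is spanned by the powers of the hyperplane class $1-[\CO(-1)]$. It contains $2[\CO_y]$ but not $[\CO_y]$, so Proposition~\ref{prop:glue} applies only after a correction.
\end{example}

\begin{example}
Let $V$ be a symplectic space of dimension $2n$, where $n\geq3$. The irreducible bundles on $\LGr(n,V)$ are the twists of the Schur functors $\Sigma^\lambda\CU$. By Theorem~\ref{thm:homogeneous}, every coherent sheaf on $\LGr(n,V)$ has a resolution by their direct sums of length at most $\binom{n+1}{2}+1$.

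For $0<h<n$ the variety $\IFl(h,n;V)$ of isotropic flags $\CW\subset\CU$ of dimensions $h$ and $n$ is a Grassmann fibration over $\LGr(n,V)$ with $c=h(n-h)\geq2$. By Theorem~\ref{thm:optimal}, every coherent sheaf on it has a resolution of length at most $\dim\IFl(h,n;V)$ by direct sums of twists of the bundles $\Sigma^\lambda\CW\otimes\Sigma^\mu(\CU/\CW)$. Here $\CS_Y$ consists of line bundles only, so $K_{\CS_Y}$ has rank $\binom{n+1}{2}+1$, whereas $K_0(\LGr(n,V))$ has rank $2^n$.
\end{example}

\end{document}
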